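\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{The maximum meeting time of two random walks on a graph\\ and the Nordhaus--Gaddum product for Kemeny's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two tokens perform random walks on a connected graph with $n$ vertices, and a fair coin decides which of them moves. We prove that they meet within $(1/27+o(1))n^3$ expected moves, and that for all large $n$ every slowest graph is a barbell. We determine the maximum up to an additive constant. The method also shows that the largest Nordhaus--Gaddum product $\cK(G)\cK(\overline G)$ for Kemeny's constant is $(1/54+o(1))n^4$.
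\end{abstract}

\section{Introduction}

A basic question about random walks is which structural features make a graph slow. The answer depends on the task: the walker may have to reach a fixed target, a random target, or another walker. This article mainly concerns the last task. Meeting times govern the voter model and coalescing random walks \cite{AF}, and they measure the running time of self-stabilizing protocols in distributed computing \cite{IJ}.

Let $G$ be a connected simple graph with vertex set $V$, where $|V|=n\ge2$. Write $d_v$ for the degree of $v$, $W=\sum_v d_v$, and $r_{u,v}$ for the effective resistance between $u$ and $v$. The expected time for a random walk to reach a target drawn from the stationary distribution $\pi(v)=d_v/W$ is \emph{Kemeny's constant}
\begin{equation}\label{eq:kemeny}
\cK(G)=\frac1{2W}\sum_{u,v}d_ud_vr_{u,v}.
\end{equation}
Now let the target walk as well. Place tokens at $x$ and $y$. At each step a fair coin selects one token, which moves to a uniformly random neighbour. Let $M(x,y)$ be the expected number of moves until the tokens occupy the same vertex. The \emph{meeting time} of $G$ and its extremal value are
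\[
M(G)=\max_{x,y}M(x,y),\qquad M_n=\max\{M(G): G\text{ is connected and has $n$ vertices}\}.
\]

Kim, Madras, Chan, Kempton, Kirkland and Knudson \cite{KMCKKK} studied the effect of structure on $\cK(G)$ by comparing $G$ with its complement $\overline G$. They proved $\cK(G)\cK(\overline G)=O(n^4)$ under degree conditions, and showed that graphs shaped like a barbell attain this order. Li, Sun and Yang \cite{LSY} removed the conditions. They proved that
\begin{equation}\label{eq:lsy}
\min\{\cK(G),\cK(\overline G)\}\le(8+2\sqrt5)n
\end{equation}
and $\cK(G)\cK(\overline G)\le\frac{3+\sqrt5}2n^4$ whenever both graphs are connected.

For a single walker, several extremal problems have sharp answers. Brightwell and Winkler \cite{BW} proved that a lollipop (a clique with a pendent path) maximizes the hitting time, with value $(4/27+o(1))n^3$. Feige \cite{Feige} obtained the same asymptotic value for the cover time, and Aghazadeh \cite{Agh} recently identified the maximizer. Aksoy, Chung, Tait and Tobin \cite{ACTT} showed that the largest relaxation time is $(1/54+o(1))n^3$.

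For two walkers, Aldous \cite{Aldous} bounded the meeting time by a constant multiple of the largest hitting time; see \cite{KMS,Oliveira} for later developments. Coppersmith, Tetali and Winkler \cite{CTW} solved the extremal problem in which an adversary chooses the token to move, and the answer is again $(4/27+o(1))n^3$. To our knowledge this has remained the best upper bound on $M_n$. It cannot be improved by an argument that is valid for every way of choosing the token. The natural candidate for the fair coin is the \emph{barbell} $B_n(a_1,a_2)$, formed by joining cliques of orders $a_1$ and $a_2$ by a path with $n+1-a_1-a_2$ edges. We recall the barbell and the value $n^3/27$ as a conjecture from \cite{CTW}, made both for the fair coin and for a scheduler who tries to hasten the meeting, and we claim no credit for this guess.

In this paper we solve the problem. In Section~\ref{sec:asym} we prove that $M(G)\le(1/27+o(1))n^3$ and describe the graphs that come close. In Section~\ref{sec:general} we bound $M(x,y)$ in terms of Kemeny's constant and give an exact formula for it, which we apply to barbell-type graphs in Section~\ref{sec:barbell}. Section~\ref{sec:extremal} contains the main result: for large $n$, every extremal graph is a barbell with $\frac{n-2}3\le a_1,a_2\le\frac{n+1}3$, and
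\[
M_n=\frac{n^3}{27}+\frac{n^2}9+\gamma_nn+O(1),\qquad
\gamma_n=\begin{cases}11/9&\text{if }n\equiv2\pmod3,\\ 13/9&\text{otherwise.}\end{cases}
\]
In Section~\ref{sec:app} we find the sharp constant $1/54$ for the Nordhaus--Gaddum product, and treat the helpful scheduler and the voter model. Section~\ref{sec:disc} discusses what remains open.

\subsection{Notation and preliminaries}

Asymptotic notation refers to a sequence of graphs with $n\to\infty$, and is uniform over their vertices. We write $N=n+1$ and $\vol(S)=\sum_{v\in S}d_v$.

We use standard facts about electrical networks, for which see \cite{AF,LPW}. Let $L$ be the Laplacian matrix, and put $\cE(f,g)=f^TLg$ and $\cE(f)=\cE(f,f)$. For a vector $\zeta$ whose entries sum to zero, put $\|\zeta\|^2=\zeta^TL^\dagger\zeta$. With $e_v$ denoting a standard basis vector, we have $r_{u,v}=\|e_u-e_v\|^2$, and
\begin{equation}\label{eq:cs}
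(\zeta^Tf)^2\le\|\zeta\|^2\cE(f),\qquad\qquad \cK(G)=\sum_vd_v\|e_v-\pi\|^2 .
\end{equation}
Effective resistance is a metric, and $r_{u,v}\le\dist(u,v)$.

The positions of the tokens are $X_t$ and $Y_t$. They first meet at time $\tau$, at the vertex $Z$. Sometimes we use continuous time, in which the tokens are independent and each jumps at rate $1$. This does not change the law of the sequence of moves, and the expected meeting time becomes $M(x,y)/2$.

One move of the pair acts on functions on $V\times V$ by
\[
Qf(u,v)=\frac1{2d_u}\sum_{u'\sim u}f(u',v)+\frac1{2d_v}\sum_{v'\sim v}f(u,v').
\]
Write $f_v=f(\cdot,v)$. For symmetric $f$ and $g$, define
\begin{equation}\label{eq:D}
\cD(f,g):=\sum_vd_v\,\cE(f_v,g_v)=\sum_{u,v}d_ud_v\,(f-Qf)(u,v)\,g(u,v),
\end{equation}
and $\cD(f)=\cD(f,f)$. This is an inner product on the space $\cF$ of symmetric functions that vanish on the diagonal. Since $M\in\cF$ and $M-QM=1$ off the diagonal,
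\begin{equation}\label{eq:M}
\cD(M,g)=\sum_{u,v}d_ud_v\,g(u,v)\qquad\text{for all }g\in\cF.
\end{equation}

\section{An asymptotically sharp bound on the meeting time}\label{sec:asym}

\begin{theorem}\label{thm:asym}
Every connected graph $G$ on $n$ vertices satisfies $M(G)\le n^3/27+O(n^{23/8})$.
\end{theorem}

We first state the two ingredients. Consider a partition $V=S_0\cup S_1\cup\dots\cup S_k$, in which only $S_0$ may be empty. Let $\rho>0$ be such that $r_{u,v}\le\rho$ whenever $u,v\in S_i$ and $i\ge1$. Put
\[
W_i=\vol(S_i),\qquad R_{ij}=\max_{u\in S_i,\,v\in S_j}r_{u,v},\qquad
\Lambda=\sum_{1\le i<j\le k}\frac{2W_iW_j}{W_i+W_j}R_{ij}.
\]

\begin{proposition}\label{prop:partition}
For every such partition and every $\eta>0$,
\[
M(G)\le\Bigl(\sqrt\Lambda+\sqrt{2k\rho W/\eta}\Bigr)^2+2n\sqrt{2W_0W+\eta W^2}.
\]
\end{proposition}

\begin{lemma}\label{lem:clusters}
Every connected graph on $n$ vertices has such a partition with $k\le n^{1/4}$, $\rho=4n^{1/4}$, $W_0\le n^{7/4}$ and $\Lambda\le n^3/27+O(n^{9/4})$.
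\end{lemma}

Theorem~\ref{thm:asym} follows by taking $\eta=n^{-1/4}$. To prove the proposition we truncate the Green function of the \emph{unordered} pair of tokens. Truncation is a classical device for elliptic equations, due to Stampacchia.

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Fix $x\ne y$, and let $g\in\cF$ satisfy $\cD(g,f)=f(x,y)$ for all $f\in\cF$. Give each ordered pair $(u,v)$ the weight $\mu(u,v)=d_ud_v$. By \eqref{eq:M},
\[
M(x,y)=\sum_{u,v}\mu(u,v)g(u,v).
\]
For $c>0$ let $\Omega_c=\{g\ge c\}$ and $f=\min\{\max\{g/c,0\},1\}$. The function $cf$ is a nondecreasing $1$-Lipschitz function of $g$, so $\cD(cf)\le\cD(g,cf)\le c$. Together with \eqref{eq:cs} and $f(v,v)=0$, this gives
\begin{equation}\label{eq:rows}
\sum_vd_v\cE(f_v)\le\frac1c,\qquad f(u,v)^2\le r_{u,v}\min\{\cE(f_u),\cE(f_v)\}.
\end{equation}

We first show that sets of small weight contribute little. If $(u,v)\in\Omega_c$, then $\cE(f_u)$ and $\cE(f_v)$ are at least $1/n$. The vertices with this property have volume at most $n/c$, so $\mu(\Omega_c)\le n^2/c^2$. Hence every $\Omega\subseteq V\times V$ satisfies
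\begin{equation}\label{eq:small}
\sum_{\Omega}\mu g\le\int_0^\infty\min\{\mu(\Omega),n^2/c^2\}\,dc=2n\sqrt{\mu(\Omega)}.
\end{equation}

Next, for $i,j\ge1$, define nonnegative numbers by
\[
\alpha_{ij}^2=\frac{R_{ij}}{W_i+W_j}\quad(i\ne j),\qquad\alpha_{ii}=0,\qquad
\beta_{ij}^2=\frac{\rho}{\eta\min\{W_i,W_j\}}.
\]
We claim that if $\mu(\Omega_c\cap(S_i\times S_j))\ge\eta W_iW_j$, then $\sqrt c\le\alpha_{ij}+\beta_{ij}$.

Let $E_i$ be the degree-weighted average of $\cE(f_v)$ over $S_i$, so that $\sum_{i\ge1}W_iE_i\le1/c$. Choose $(u,v)$ and $(u',v')$ independently from $S_i\times S_j$ with probabilities proportional to $\mu$. If $i=j$, then $\eta\le\E f(u,v)^2\le\rho E_i\le\rho/(cW_i)$, as claimed. If $i\ne j$, then by \eqref{eq:rows} the mean $\bar f$ of $f(u,v)$ satisfies
\[
\bar f^{\,2}\le R_{ij}\min\{E_i,E_j\}\le\alpha_{ij}^2/c .
\]
Changing one coordinate at a time and using \eqref{eq:cs}, we also have
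\[
\eta(1-\bar f)^2\le\operatorname{Var}f(u,v)=\tfrac12\E\bigl(f(u,v)-f(u',v')\bigr)^2\le\rho(E_i+E_j)\le\eta\beta_{ij}^2/c .
\]
Adding the bounds on $\bar f$ and $1-\bar f$ proves the claim.

Thus $g\le(\alpha_{ij}+\beta_{ij})^2$ on $S_i\times S_j$, except on a set of weight at most $\eta W_iW_j$. These exceptional sets and the pairs meeting $S_0$ have total weight at most $\eta W^2+2W_0W$, and we apply \eqref{eq:small} to their union. For the other pairs we use Minkowski's inequality, together with
\[
\sum_{i,j\ge1}W_iW_j\alpha_{ij}^2=\Lambda,\qquad
\sum_{i,j\ge1}W_iW_j\beta_{ij}^2=\frac\rho\eta\sum_{i,j\ge1}\max\{W_i,W_j\}\le\frac{2k\rho W}\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Call a vertex \emph{heavy} if its degree is at least $n^{3/4}$. The edges with a heavy endpoint form a subgraph, whose components $C_1,\dots,C_k$ we call \emph{clusters}. Let $C_i$ have $c_i$ vertices, and put $c=\sum_ic_i$. Since $c_i>n^{3/4}$, we have $k\le n^{1/4}$.

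Let $v_0\cdots v_l$ be a shortest path in $C_i$. For each $s\ge0$ with $4s<l$, choose a heavy vertex from $\{v_{4s},v_{4s+1}\}$. The chosen vertices have disjoint neighbourhoods, all inside $C_i$, so $l\le4c_in^{-3/4}$. Hence the diameters of the clusters sum to at most $\rho=4n^{1/4}$. Let $S_i$ be the set of heavy vertices of $C_i$, and let $S_0$ consist of all other vertices of $G$. Then $W_0\le n^{7/4}$, and $W_i\le c_i^2$ for $i\ge1$.

Contract each cluster to a point, and take a spanning tree $T$ of the resulting graph. It has $t=n-c+k-1$ edges. The distance between two vertices of $G$ is at most $\rho$ plus the distance between their images in $T$. For an edge $e$ of $T$, let $c_e$ be the total order of the clusters on one side of $e$. Since $2W_iW_j/(W_i+W_j)\le\sqrt{W_iW_j}\le c_ic_j$,
\begin{equation}\label{eq:tree}
\Lambda\le\sum_{e\in T}c_e(c-c_e)+\rho n^2=\frac{tc^2}4-\sum_{e\in T}\Bigl(c_e-\frac c2\Bigr)^2+\rho n^2 .
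\end{equation}
Finally, $t+c\le n+k$, so the AM--GM inequality gives $tc^2/4\le(n+k)^3/27$.
\end{proof}

The same argument describes the graphs that nearly attain the bound.

\begin{proposition}\label{prop:stability}
Suppose that $M(G)\ge(1/27-o(1))n^3$. Then, for large $n$, the vertices of degree at least $n/4$ can be divided into two sets $A_1,A_2$ such that
\begin{enumerate}
\item[(i)] $|A_1|$, $|A_2|$ and $\dist(A_1,A_2)$ are all $n/3+o(n)$;
\item[(ii)] $\vol(A_i)=n^2/9+o(n^2)$ and $\vol(V\setminus(A_1\cup A_2))=o(n^2)$;
\item[(iii)] any two vertices of $A_i$ have at least $n/7$ common neighbours in $A_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation of the preceding proof. Proposition~\ref{prop:partition} gives $\Lambda\ge(1/27-o(1))n^3$. By \eqref{eq:tree}, we have $t=n/3+o(n)$ and $c=2n/3+o(n)$. Moreover, for some $\varepsilon=o(1)$, all but $o(n)$ edges of $T$ satisfy $|c_e-c/2|\le\varepsilon n$. Let $T'$ be the smallest subtree containing these edges.

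Each pendent edge of $T'$ cuts off a branch of $T$ whose clusters have total order $c/2+o(n)$. These branches are disjoint, so there are exactly two of them. Let $U_1,U_2\subseteq V$ be the corresponding vertex sets. Each branch has $o(n)$ edges. Hence $|U_i|=n/3+o(n)$, and distances within $U_i$ are $o(n)$.

The degree of a heavy vertex is less than the order of its cluster. So degrees are at most $n/3+o(n)$ in $U_1\cup U_2$, and are $o(n)$ elsewhere. In particular, $\vol(U_i)\le n^2/9+o(n^2)$ and the remaining volume is $o(n^2)$. Apply Proposition~\ref{prop:partition} again, now with $S_i=U_i$, $\rho=o(n)$ and $\eta=\sqrt{\rho/n}$. We obtain
\[
M(G)\le R_{12}\sqrt{\vol(U_1)\vol(U_2)}+o(n^3).
\]
Since $R_{12}\le\diam(G)\le n/3+o(n)$, it follows that $R_{12}=n/3+o(n)$ and $\vol(U_i)=n^2/9+o(n^2)$.

Let $A_i=\{v\in U_i:d_v\ge n/4\}$. The last estimate forces $|U_i\setminus A_i|=o(n)$, which gives (i) and (ii). All neighbours of a vertex of $A_i$ lie in $U_i$. Thus two such vertices have at least $n/2-|U_i|-o(n)=n/6-o(n)$ common neighbours in $A_i$.
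\end{proof}

Note that (iii) implies $r_{u,v}\le14/n$ for $u,v\in A_i$, even within the subgraph induced by $A_i$.

\section{Meeting times, Kemeny's constant and hitting times}\label{sec:general}

The two results of this section hold for every connected graph. They supply the precision needed to identify the extremal graphs.

\begin{theorem}\label{thm:kemeny}
For all vertices $x$ and $y$,
\[
M(x,y)^2\le\cK(G)\sum_vd_v\,(2r_{x,v}+2r_{y,v}-r_{x,y}).
\]
\end{theorem}

\begin{proof}
Since $M_v(v)=0$, equations \eqref{eq:M} and \eqref{eq:cs} and the Cauchy--Schwarz inequality give
\[
\cD(M)=W\sum_vd_v(\pi-e_v)^TM_v\le W\sqrt{\cK(G)\cD(M)}.
\]
Thus $\cD(M)\le W^2\cK(G)$. (This much is a standard consequence of the variational principle for stationary hitting times \cite{AF}; see \cite{KPT} for related estimates.)

Next, run three tokens from $x$, $y$ and $v$ in continuous time, and let tokens that have met move together. Any two of them behave as independent walks until they meet. The first two have met once both have met the third. Hence
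\[
M(x,y)\le M(x,v)+M(y,v)=(e_x+e_y-2e_v)^TM_v.
\]
Multiplying by $d_v$ and summing, we find that
\[
W^2M(x,y)^2\le\cD(M)\sum_vd_v\|e_x+e_y-2e_v\|^2 .
\]
The squared norm equals $2r_{x,v}+2r_{y,v}-r_{x,y}$.
\end{proof}

Now fix distinct vertices $o_1,o_2$, which we call the \emph{poles}, and let $R=r_{o_1,o_2}$. Define
\[
h(v)=\frac{R+r_{v,o_2}-r_{v,o_1}}{2R},\qquad
\kappa(x,y)=\frac{r_{x,o_2}+r_{y,o_1}-r_{x,y}-R}2,\qquad\kappa(v)=\kappa(v,v).
\]
Then $Lh=(e_{o_1}-e_{o_2})/R$, and $h(v)$ is the probability that a walk from $v$ hits $o_1$ before $o_2$. Also $\kappa(v)\ge0$, and
\begin{equation}\label{eq:rh}
r_{v,o_1}=R(1-h(v))+\kappa(v),\qquad r_{v,o_2}=Rh(v)+\kappa(v).
\end{equation}
Put $w_1=\sum_vd_vh(v)$ and $w_2=W-w_1$. Let $H(x)$ be the expected time for a single walk from $x$ to hit a pole, and let $d_v\psi(x,v)$ be the expected number of its visits to $v$ before then. The Green function $\psi$ is symmetric, and
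\begin{equation}\label{eq:green}
H(x)=\sum_vd_v\psi(x,v),\qquad 0\le\psi(x,v)\le\min\{r_{x,o_1},r_{x,o_2},r_{v,o_1},r_{v,o_2}\}.
\end{equation}

\begin{proposition}\label{prop:identity}
For all starting vertices $x,y$ there is a number $\theta$ between $w_1$ and $w_2$ such that
\[
\frac{M(x,y)}2=\frac{w_1w_2}WR\bigl(h(x)-h(y)\bigr)+\frac{w_2H(x)+w_1H(y)}W-\E H(Z)+\theta\bigl(\E\kappa(Z)-\kappa(x,y)\bigr).
\]
\end{proposition}

\begin{proof}
Let $\mathbf d$ be the degree vector. The vector $LH$ agrees with $\mathbf d$ away from the poles, and is orthogonal to both $\one$ and $h$. Hence $LH=\mathbf d-w_1e_{o_1}-w_2e_{o_2}$. Let $F(x,y)$ be the sum of the first two terms on the right side of the formula, so that
\[
F(x,y)=\frac{w_2}W(H+w_1Rh)(x)+\frac{w_1}W(H-w_2Rh)(y),\qquad F(z,z)=H(z).
\]
We have $L(H+w_1Rh)=\mathbf d-We_{o_2}$ and $L(H-w_2Rh)=\mathbf d-We_{o_1}$. We also have $\kappa(x,y)=(e_x-e_{o_1})^TL^\dagger(e_y-e_{o_2})$. Put $I_1(x,y)=\one_{\{y=o_1\}}/(2d_{o_1})$ and $I_2(x,y)=\one_{\{x=o_2\}}/(2d_{o_2})$. Off the diagonal, these formulas give
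\[
F-QF=\tfrac12-w_1I_1-w_2I_2,\qquad Q\kappa-\kappa=I_1+I_2.
\]
Let $\xi_i=\E\sum_{t<\tau}I_i(X_t,Y_t)\ge0$. By optional stopping,
\[
F(x,y)-\E H(Z)=\tfrac12M(x,y)-w_1\xi_1-w_2\xi_2,\qquad\E\kappa(Z)-\kappa(x,y)=\xi_1+\xi_2,
\]
and the result follows.
\end{proof}

\section{Meeting times for barbell-type graphs}\label{sec:barbell}

Take graphs on disjoint sets $A_1$ and $A_2$. Join $o_1\in A_1$ to $o_2\in A_2$ by a path $P=p_0\cdots p_\ell$ whose internal vertices are new. Let $a_i=|A_i|$, so that $a_1+a_2+\ell=N$, and let $q_i$ be the number of nonadjacent pairs in $A_i$. We say that the resulting graphs are of \emph{barbell type} if $a_i=n/3+o(n)$, $q_i=o(n^2)$, and Proposition~\ref{prop:stability}(iii) holds. Write $A=A_1\cup A_2$, $q=q_1+q_2$ and $\delta_i=N/3-a_i$.

\begin{proposition}\label{prop:barbell}
Let $G$ be of barbell type. Then
\begin{equation}\label{eq:barbell1}
M(G)\le\frac{N^3}{27}-\frac n8(\delta_1^2+\delta_2^2+q)+O(n).
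\end{equation}
If $\delta_1$, $\delta_2$ and $q$ are bounded, then
\begin{equation}\label{eq:barbell2}
M(G)=\frac{N^3}{27}+n\left(\frac{10}9+\frac{\delta_1(1-\delta_1)}2+\frac{\delta_2(1-\delta_2)}2-\frac q3\right)+O(1).
\end{equation}
\end{proposition}

We use $o_1$ and $o_2$ as the poles. Let $s(v)$ be the index of the vertex of $P$ nearest to $v$. Then
\[
R=\ell,\qquad h=1-s/\ell,\qquad w_i=a_i^2-a_i+\ell-2q_i,\qquad H(p_k)=k(\ell-k),\qquad\kappa(p_k)=0.
\]
For \eqref{eq:barbell2} we need to know where the tokens meet.

\begin{lemma}\label{lem:where}
Suppose that $\delta_1$, $\delta_2$ and $q$ are bounded, and that the tokens start in $A_1\times A_2$. Then $\Pr(Z\in P)=O(1/n)$ and $\E[H(Z)\one_P(Z)]=n/9+O(1)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:barbell}]
On $A$ we have $\kappa=O(1/n)$ and $H=O(n)$, by \eqref{eq:rh} and \eqref{eq:green}. Suppose that $s(x)\le s(y)$. Then $\kappa(x,y)=O(1/n)$, and $\kappa(x,y)=0$ if $s(x)<s(y)$. Since $2w_1w_2/W\sim n^2/9$ and $H(p_k)\le\ell\min\{k,\ell-k\}$, Proposition~\ref{prop:identity} gives
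\begin{equation}\label{eq:starts}
M(x,y)\le\frac{2\ell w_1w_2}W-\frac{n^2}{10}\bigl(s(x)+\ell-s(y)\bigr)+O(n).
\end{equation}
As $\ell=N/3+\delta_1+\delta_2$, we have
\begin{gather}
\frac{2w_1w_2}W\le\sqrt{w_1w_2}\le\frac12\Bigl(\frac{a_2}{a_1}w_1+\frac{a_1}{a_2}w_2\Bigr)=a_1a_2+O(|\delta_1|+|\delta_2|)-(1+o(1))q,\notag\\
a_1a_2\ell=\frac{N^3}{27}-\frac N3(\delta_1^2+\delta_1\delta_2+\delta_2^2)+\delta_1\delta_2(\delta_1+\delta_2).\label{eq:cubic}
\end{gather}
Since $\delta_i=o(n)$, the right side of \eqref{eq:cubic} is at most $N^3/27-n(\delta_1^2+\delta_2^2)/7$ for large $n$. This proves \eqref{eq:barbell1}.

Now let $\delta_1,\delta_2,q$ be bounded. On vectors with sum zero, the Laplacian of $G[A_i]$ is $a_iI$ minus a matrix of bounded norm. Thus $r_{u,v}=2/a_i+O(n^{-2})$ for distinct $u,v\in A_i$. For $u,v\in A_i$ we have $\psi(u,v)=(r_{u,o_i}+r_{v,o_i}-r_{u,v})/2$. It follows that
\[
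\kappa(v)=6/n+O(n^{-2})\quad\text{and}\quad H(v)=n/3+O(1)\qquad\text{for }v\notin P.
\]
Also $\theta=n^2/9+O(n)$. For $x\in A_1$ and $y\in A_2$, Proposition~\ref{prop:identity} and Lemma~\ref{lem:where} therefore give
\[
M(x,y)=\frac{2\ell w_1w_2}W+H(x)+H(y)-2\Bigl(\frac n3+\frac n9\Bigr)+\frac{4n}3+O(1).
\]
By \eqref{eq:starts}, all other starting pairs give smaller values. Taking $x,y\notin P$, we get $M(G)=2\ell w_1w_2/W+10n/9+O(1)$. Finally,
\[
\frac{2w_1w_2}W=\frac W2-\frac{(w_1-w_2)^2}{2W}=a_1a_2-\frac{(\delta_1-\delta_2)^2}2+\frac{3(\delta_1+\delta_2)}2-q+O(1/n).
\]
Multiplying by $\ell$ and using \eqref{eq:cubic} yields \eqref{eq:barbell2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:where}]
A move from a vertex of $A_i$ chooses uniformly among $a_i-O(1)$ vertices, all in $A_i$ with at most one exception. We record three consequences.

(a) \emph{Tokens at distinct vertices of $A_i$ meet in $A_i\setminus\{o_i\}$, before either leaves $A_i$, with probability $1-O(1/n)$.} Indeed, any two consecutive moves produce a meeting with probability $\Omega(1/n)$. So the expected number of moves until a meeting or an exit is $O(n)$. A token is at $o_i$ for $O(1)$ of these moves on average. Only such a move can cause an exit or a meeting at $o_i$, and it does so with probability $O(1/n)$.

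(b) \emph{Two copies of the process started in $A_1\times A_2$ can be coupled so that, with probability $1-O(1/n)$, they agree before any token leaves $A$.} Use the same coin in both copies, and couple each move so that it ends at the same vertex of $A$ with probability $1-O(1/n)$. Stop when both tokens have moved or a move fails to couple. At that time, each copy has at least one token in $A$.

(c) \emph{In continuous time, a token started in $A$ satisfies $\Pr(X_t\notin A)=O(1/n)$ and $\Pr(X_t=o_1)\le e^{-t}+O(1/n)$.} This holds because its law after the first jump is at most a constant multiple of $\pi$, apart from a mass of $O(1/n)$.

For $f:V\to[0,\infty)$, put $\varphi(x,y)=\E_{x,y}f(Z)$. Then $\varphi$ is symmetric, and $Q\varphi=\varphi$ off the diagonal. By \eqref{eq:D}, we have $\cD(\varphi,g)=0$ for $g(u,v)=|s(u)-s(v)|$. Summing along $P$ gives $\cE(\varphi_v,g_v)=\varphi(o_1,v)+\varphi(o_2,v)-2\varphi(p_{s(v)},v)$. Therefore
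\begin{multline}\label{eq:balance}
\sum_{v\in A_1}d_v\varphi(o_2,v)+\sum_{v\in A_2}d_v\varphi(o_1,v)\\
=4\sum_{k=1}^{\ell-1}f(p_k)+\sum_{i=1}^2\sum_{v\in A_i}d_v\varphi(o_i,v)-2\sum_{i=1}^2\sum_{k=1}^{\ell-1}\varphi(o_i,p_k).
\end{multline}

First take $f=\one_P$. By (a), the right side of \eqref{eq:balance} is $O(n)$. By (b), $\varphi$ varies by $O(1/n)$ on $A_1\times A_2$. Hence $\varphi=O(1/n)$ there, which is the first assertion.

Now take $f=H\one_P$. This function is at most $n^2$ and vanishes on $A$. By (a) and the first assertion, $\varphi=O(n)$ on $A\times A$. We claim that $\varphi(x,y)=O(n)$ whenever at least one of $x,y$ is in $A$. By symmetry, suppose that $x\in A_1$ and $y\notin A$. Work in continuous time, and let $\sigma$ be the time at which $Y$ hits $A$. Then $\sigma$ is independent of $X$, and $\E\sigma\le n^2$. The drift of $s(X_t)$ is positive only at $o_1$, where it is $1/d_{o_1}$. So (c) gives
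\[
\E s(X_{\tau\wedge\sigma})\le\frac1{d_{o_1}}\int_0^\infty\Pr(X_t=o_1)\Pr(\sigma>t)\,dt=O(1).
\]
Since $f\le\ell s$, meetings before $\sigma$ contribute $O(n)$ to $\varphi(x,y)$. The other outcomes contribute at most $\E\varphi(X_\sigma,Y_\sigma)\le O(n)+n^2\Pr(X_\sigma\notin A)=O(n)$. This proves the claim.

By the claim, the exceptional events in (a) and (b) contribute only $O(1)$ to $\varphi$. Thus $\varphi=O(1)$ on $A_i\times A_i$, and $\varphi$ varies by $O(1)$ on $A_1\times A_2$. The right side of \eqref{eq:balance} is then $2\ell^3/3+O(n^2)$. Dividing by $\vol(A)=2n^2/9+O(n)$ gives the second assertion.
\end{proof}

\section{The extremal graphs}\label{sec:extremal}

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, every connected graph $G$ on $n$ vertices with $M(G)=M_n$ is a barbell $B_n(a_1,a_2)$ with $\frac{n-2}3\le a_1,a_2\le\frac{n+1}3$. In particular, $G$ is unique if $n\not\equiv2\pmod3$. Moreover,
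\[
M_n=\frac{n^3}{27}+\frac{n^2}9+\gamma_nn+O(1),
\]
where $\gamma_n=11/9$ if $n\equiv2\pmod 3$ and $\gamma_n=13/9$ otherwise.
\end{theorem}

\begin{proof}
Choose any extremal graph $G$ for each $n$. Applying \eqref{eq:barbell2} to the barbell with $a_1=a_2=\lfloor N/3\rfloor$ shows that, for large $n$,
\begin{equation}\label{eq:lower}
M(G)\ge N^3/27.
\end{equation}
Let $A_1,A_2$ be the sets from Proposition~\ref{prop:stability}. Put $a_i=|A_i|$, $A=A_1\cup A_2$ and $B=V\setminus A$, so that $\vol(B)=o(n^2)$. Let $P=p_0\cdots p_\ell$ be a shortest path from $A_1$ to $A_2$, and take $o_1=p_0$ and $o_2=p_\ell$ as the poles.

Let $J$ be the set of vertices outside $A\cup P$, and let $j=|J|$. Then $a_1+a_2+\ell=N-j$ and $j=o(n)$. Suppose that $p_1$ has $b_1+1$ neighbours in $A_1$, and that $p_{\ell-1}$ has $b_2+1$ neighbours in $A_2$. Vertices of $B$ have degree less than $n/4$, so $b_i<n/4$.

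The main task is to prove that $j=b_1=b_2=0$. The argument runs as follows.

\smallskip\noindent\emph{Step 1:} Resistances in $G$ agree with distances along $P$ up to $O(j+1)$.

\smallskip\noindent\emph{Step 2:} Each vertex of $J$, and each nonzero $b_i$, lowers the main term $R\sqrt{w_1w_2}$ by order $n^2$.

\smallskip\noindent\emph{Step 3:} Starting the tokens in $A_1\times A_2$ loses only $o((j+1)n^2)$.

\smallskip\noindent\emph{Step 4:} From such a start, the meeting time exceeds the main term by at most $o((j+1)n^2)$.

\smallskip\noindent\emph{Step 5:} Hence $G$ is of barbell type, and Proposition~\ref{prop:barbell} applies.

\medskip
\emph{Step 1.} Let $s(v)$ be the index of a vertex of $P$ nearest to $v$. Each $G[A_i]$ has diameter at most $2$, so $\dist(v,p_{s(v)})\le j+2$.

Contract $A_1$ to $o_1$ and $A_2$ to $o_2$. The path $P$ remains a shortest path. Thus it has no chords, and the neighbours on $P$ of a component $C$ of $G[J]$ lie on a subpath with at most $|C|+1\le2|C|$ edges. Apart from the first and last edges, every edge of $P$ outside these subpaths is a bridge of $G$. Consequently $|k-k'|-2j-2\le r_{p_k,p_{k'}}\le|k-k'|$. By the triangle inequality,
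\begin{equation}\label{eq:line}
r_{u,v}=|s(u)-s(v)|+O(j+1)\qquad\text{for all }u,v.
\end{equation}
In particular, $R=\ell+O(j+1)$ and $Rh(v)=\ell-s(v)+O(j+1)$. Also $\kappa(x,y)=O(j+1)$ whenever $s(x)\le s(y)$, which includes the case $x=y$.

By \eqref{eq:rh}, we have $\kappa=O(1/n)$ on $A$, while $h=1-O(n^{-2})$ on $A_1$ and $h=O(n^{-2})$ on $A_2$. Thus $w_i\sim n^2/9$.

\medskip
\emph{Step 2.} Let $\omega=\frac{a_2}{a_1}h+\frac{a_1}{a_2}(1-h)$, so that $\omega=1+o(1)$. Then
\[
2\sqrt{w_1w_2}\le\frac{a_2}{a_1}w_1+\frac{a_1}{a_2}w_2=\sum_{\{u,v\}\in E(G)}\bigl(\omega(u)+\omega(v)\bigr).
\]
The edges inside $A_1$ and $A_2$ contribute at most $2a_1a_2-a_1-a_2+O(1)$. There are at most $\ell+b_1+b_2+jn/4$ other edges. Since $2\ell-a_1-a_2=o(n)$,
\[
\sqrt{w_1w_2}\le a_1a_2+b_1+b_2+\frac{jn}4+o((j+1)n).
\]
Divide a unit flow from $p_1$ equally among its neighbours in $A_1$, and route it on to $o_1$ inside $A_1$. This shows that $r_{p_1,o_1}\le1/(b_1+1)+O(1/n)$. The same argument applies at the other end, so
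\[
R\le\ell-\frac{b_1}{b_1+1}-\frac{b_2}{b_2+1}+O(1/n).
\]
Multiplying these two bounds and using $a_1a_2\ell\le(N-j)^3/27$, we obtain
\[
R\sqrt{w_1w_2}\le\frac{N^3}{27}-\frac{jn^2}9+\frac{jn^2}{12}+\sum_{i=1}^2\left(\frac{b_in}3-\frac{n^2}9\cdot\frac{b_i}{b_i+1}\right)+o((j+1)n^2).
\]
Each summand is convex in $b_i$, and is at most $-n^2/36+O(n)$ at both $b_i=1$ and $b_i=n/4$. Therefore
\begin{equation}\label{eq:loss}
R\sqrt{w_1w_2}\le\frac{N^3}{27}-\frac{n^2}{36}\bigl(j+|\{i:b_i>0\}|\bigr)+o((j+1)n^2).
\end{equation}

\medskip
\emph{Step 3.} By \eqref{eq:green}, $H(v)\le\vol(B)\min_ir_{v,o_i}+O(n)$. For $s(x)\le s(y)$, Proposition~\ref{prop:identity} and Step~1 then give
\begin{equation}\label{eq:rough}
M(x,y)\le R\sqrt{w_1w_2}-\frac{n^2}{10}\bigl(s(x)+\ell-s(y)\bigr)+O((j+1)n^2).
\end{equation}
In particular, $M(x,y)<M(G)/2$ when $x$ and $y$ lie in the same set $A_i$.

Now let $(x,y)$ attain $M(G)$, with $s(x)\le s(y)$. By \eqref{eq:lower}, \eqref{eq:loss} and \eqref{eq:rough}, we have $s(x)+\ell-s(y)=O(j+1)$. So $r_{x,o_1}$ and $r_{y,o_2}$ are $O(j+1)$, by \eqref{eq:line}. Run the tokens independently in continuous time until
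\[
t_0=(j+1)n\sqrt{\vol(B)}=o((j+1)n^2).
\]
Let $d_v\xi(v)$ be the expected time that $X$ spends at $v$ before $t_0$. Then $L\xi=e_x-\nu$, where $\nu$ is the law of $X_{t_0}$. The entries of $L^\dagger(e_u-e_v)$ lie in an interval of length $r_{u,v}$, so $|\xi(u)-\xi(v)|\le r_{u,v}$. Since $\sum_{v\in A_i}d_v\xi(v)\le t_0$, it follows that $\xi(o_i)=O(t_0/n^2+1/n)$.

The function $\xi-\psi(x,\cdot)$ is subharmonic away from the poles. By the maximum principle and \eqref{eq:green},
\[
\xi\le\max_i\xi(o_i)+r_{x,o_1}=O(t_0/n^2+j+1).
\]
So the expected time that $X$ spends in $B$ before $t_0$ is $o(t_0)$. The same holds for $Y$. Hence there is a fixed time $t\le t_0$ at which both tokens are in $A$ with probability at least $1/2$. The Markov property at time $t$ gives
\[
M(G)\le2t_0+\tfrac12\max_{A\times A}M+\tfrac12M(G).
\]
In view of the observation following \eqref{eq:rough}, we conclude that
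\begin{equation}\label{eq:core}
M(G)\le\max_{A_1\times A_2}M+o((j+1)n^2).
\end{equation}

\medskip
\emph{Step 4.} Put $\Gamma=\sum_vd_v\kappa(v)$. By Step~1,
\[
\Gamma=O(n)+\vol(B)\,O(j+1)=o((j+1)n^2).
\]
The mean $\pi$ minimizes $\sum_vd_v\|e_v-\zeta\|^2$ over probability vectors $\zeta$. Taking $\zeta=(w_1e_{o_1}+w_2e_{o_2})/W$ and using \eqref{eq:cs} and \eqref{eq:rh}, we find that
\[
\cK(G)\le\sum_vd_v\left(\frac{w_1r_{v,o_1}+w_2r_{v,o_2}}W-\frac{w_1w_2R}{W^2}\right)=\frac{Rw_1w_2}W+\Gamma.
\]
For $x\in A_1$ and $y\in A_2$ we have $2r_{x,v}+2r_{y,v}-r_{x,y}=R+4\kappa(v)+O(1/n)$. Theorem~\ref{thm:kemeny} now gives
\begin{equation}\label{eq:upper}
M(x,y)\le\sqrt{\Bigl(\frac{Rw_1w_2}W+\Gamma\Bigr)\bigl(RW+4\Gamma+O(n)\bigr)}=R\sqrt{w_1w_2}+o((j+1)n^2).
\end{equation}

\medskip
\emph{Step 5.} Together, \eqref{eq:lower}, \eqref{eq:loss}, \eqref{eq:core} and \eqref{eq:upper} give $j+|\{i:b_i>0\}|=o(j+1)$. Thus $j=b_1=b_2=0$ for large $n$, and $G$ is of barbell type. By \eqref{eq:barbell1} and \eqref{eq:lower}, the parameters $\delta_1$, $\delta_2$ and $q$ are bounded, so \eqref{eq:barbell2} applies.

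We have $\delta_i\in N/3+\mathbb Z$. The coefficient of $n$ in \eqref{eq:barbell2} is therefore largest exactly when $q=0$ and $\delta_1,\delta_2\in[0,1]$, and any other choice lowers it by at least $1/3$. Its maximum is $10/9$ if $3$ divides $N$, and $12/9$ otherwise. Expanding $(n+1)^3/27$ completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Nordhaus--Gaddum product for Kemeny's constant}

Lemma~\ref{lem:clusters} also gives the sharp form of the product bound studied in \cite{KMCKKK,LSY}. For Kemeny's constant of barbells, see \cite{Breen}.

\begin{theorem}
The maximum of $\cK(G)\cK(\overline G)$ over graphs on $n$ vertices for which $G$ and $\overline G$ are connected is $n^4/54+O(n^{15/4})$.
\end{theorem}

\begin{proof}
By \eqref{eq:kemeny}, $\cK(G)\le n^2\diam(G)$. If both diameters are less than $n^{3/4}$, then \eqref{eq:lsy} shows that the product is $O(n^{15/4})$. So we may assume that $D=\diam(G)\ge n^{3/4}$.

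A closed neighbourhood in $G$ contains at most three vertices of a shortest path of length $D$. Hence any two vertices have at least $D-5$ common neighbours in $\overline G$. Let $1,\lambda_2,\dots,\lambda_n$ be the eigenvalues of the transition matrix of $\overline G$. Any two of its rows overlap in mass at least $(D-5)/n$, so $1-\lambda_i\ge(D-5)/n$ for $i\ge2$. Taking traces gives $\sum_{i\ge2}\lambda_i=-1$ and $\sum_{i\ge2}\lambda_i^2\le n/(D-5)$. By the eigenvalue formula for Kemeny's constant \cite{AF},
\[
\cK(\overline G)=\sum_{i\ge2}\frac1{1-\lambda_i}=n-2+\sum_{i\ge2}\frac{\lambda_i^2}{1-\lambda_i}=n+O(\sqrt n).
\]
Next, split the sum \eqref{eq:kemeny} according to the partition in Lemma~\ref{lem:clusters}. Since $W\ge W_i+W_j$,
\[
\cK(G)\le\frac\Lambda2+\frac{\rho W}2+nW_0\le\frac{n^3}{54}+O(n^{11/4}).
\]
This proves the upper bound. The barbell with $a_1=a_2=\lfloor n/3\rfloor$ has diameter at least $n/3$ and satisfies $\cK(G)\ge\ell\vol(A_1)\vol(A_2)/W=n^3/54+O(n^2)$. This gives the lower bound.
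\end{proof}

\subsection{A helpful scheduler}

Replace the coin by a scheduler who sees the history and chooses which token moves, so as to minimize the expected number of moves before a meeting.

\begin{corollary}
The largest expected number of moves under the helpful scheduler, over all connected graphs on $n$ vertices and all starting pairs, is $n^3/27+O(n^2)$.
\end{corollary}

\begin{proof}
The scheduler may toss a fair coin, so Theorem~\ref{thm:main} gives the upper bound. For the lower bound we use the potential function of \cite{CTW}, in the form
\[
\Phi(x,y)=\frac W2\bigl(r_{x,y}-\bar r(x)-\bar r(y)\bigr),\qquad\text{where }\bar r(x)=\sum_v\pi(v)r_{x,v}.
\]
Since $L\Phi(\cdot,y)=\mathbf d-We_y$, any move made while $x\ne y$ lowers $\Phi$ by $1$ on average. So the expected number of moves, when finite, is $\Phi(x,y)-\E\Phi(Z,Z)$. On the barbell with $a_1=a_2=\lfloor n/3\rfloor$ we have $\bar r=\ell/2+O(1)$ at every vertex. From $(o_1,o_2)$, the expected number of moves is therefore $W\ell/2+O(n^2)=n^3/27+O(n^2)$.
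\end{proof}

\subsection{The voter model}

In the voter model, each vertex copies the opinion of a uniformly random neighbour at rate $1$. By duality with coalescing walks \cite{AF}, the expected total time for which $x$ and $y$ disagree is at most $M(x,y)/2$. Equality holds when all initial opinions are distinct. By Theorem~\ref{thm:main}, the largest possible expected duration of disagreement between two voters is
\[
\frac{n^3}{54}+\frac{n^2}{18}+\frac{\gamma_nn}2+O(1),
\]
and for large $n$ it is attained only on a barbell.

\section{Discussion}\label{sec:disc}

We have shown that a barbell is the slowest graph for two walkers who take turns at random. Two details remain open. Our proof gives no explicit threshold for $n$. Also, when $n\equiv2\pmod3$, three barbells agree up to the $O(1)$ term in \eqref{eq:barbell2}, and we have not decided among them.

A larger question concerns many walkers. Start a rate-$1$ walker at every vertex, and let walkers merge when they meet. The expected time until one walker remains equals the expected time for the voter model to reach consensus from distinct opinions. It is $O(n^3)$ by Oliveira's theorem \cite{Oliveira}, and it is at least $M(G)/2$.

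\begin{conjecture}
On every connected graph with $n$ vertices, the expected coalescence time is at most $(1/54+o(1))n^3$.
\end{conjecture}

Proposition~\ref{prop:partition} controls the time that one given pair of tokens spends in each pair of clusters. With many tokens, different pairs can occupy the same two clusters in succession, and a proof of the conjecture along these lines would have to control this repetition.

\end{document}
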